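\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{opr}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}\newcommand{\bK}{\mathbb K}
\newcommand{\op}{{\sf op}}\newcommand{\der}{{\sf der}}
\newcommand{\Sect}{{\sf Sect}}\newcommand{\DSect}{{\sf DSect}}
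\newcommand{\SSet}{\mathbf{SSet}}\newcommand{\Fin}{\mathbf{Fin}}
\DeclareMathOperator{\Ho}{Ho}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Lat}{Lat}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fact}{Fact}\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title{Derived sections of Grothendieck opfibrations:\\ comparison and base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Algebras as sections}

The tensor products of a symmetric monoidal category $\cM$ are the transition functors of an opfibration $\cM^\otimes\to\Fin_*$, and commutative algebras in $\cM$ are particular sections of it. When $\cM$ has weak equivalences one wants homotopy coherent algebras, and strict sections are too rigid to describe them. The usual model structures on sections are of no help, since these transition functors have no adjoints.

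Call an opfibration $\cE\to\cC$ \emph{homotopical} if its fibres have weak equivalences and its transition functors $f_!$ preserve them. For such an opfibration, Balzin \cite{B1} introduced a category $\DSect(\cC,\cE)$ of \emph{derived sections}. Over an arrow $f:c\to c'$, a derived section $B$ gives a span
$$f_!B(c)\xleftarrow{\ \sim\ }B(f)\longrightarrow B(c'),$$
and its values on longer strings of arrows make these spans compose coherently.

\subsection*{Earlier work}

The main results of \cite{B1} concern a \emph{resolution} $F:\cD\to\cC$, that is, an opfibration with contractible fibres. They assume that $\cE$ is a homotopical $\Delta$-opfibration: the fibres have geometric realisations, and the transition functors are laxly compatible with them. Theorem 5.3 there says that
$$\bF^*:\Ho\DSect(\cC,\cE)\longrightarrow\Ho\DSect(\cD,F^*\cE)$$
is fully faithful. Theorem 5.4 identifies the image with the locally constant derived sections, under a further hypothesis called $F$-speciality.

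Localising the fibres gives a cocartesian fibration of $\infty$-categories $L\cE\to\cC$, and one expects derived sections to describe its sections. In \cite{B2}, building on \cite{B3}, Balzin proved this for a modified notion of derived section, in which the value on $c_0\to\dots\to c_n$ has a component in every $\cE(c_i)$. He assumes that the fibres are model categories and that the transition functors preserve fibrations and trivial fibrations. For such families he deduces the base change theorem along any $\infty$-categorical localisation $F$. For Quillen presheaves strict sections suffice \cite{B3,Har}, as they do for suitable constant families \cite[\S7.9]{Cis}. All these results require the transition functors to respect some structure on the fibres, and none of them covers general $\Delta$-opfibrations.

\subsection*{The comparison theorem}

We keep the original definition of \cite{B1}, and ask nothing of the transition functors except that they preserve weak equivalences. A homotopical opfibration is \emph{admissible} if it is of one of the following types.
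\begin{itemize}
\item[I.] Every fibre is a cofibration category with small coproducts, and coproducts preserve cofibrations and trivial cofibrations.
\item[II.] Every fibre is a homotopical $\Delta$-category.
\item[III.] Every fibre is a model category, or the category of fibrant objects of a model category.
\end{itemize}

\begin{introthm}[Theorem \ref{comparison}]\label{intro1}
For an admissible opfibration over a small category there is an equivalence of $\infty$-categories
$$L\,\DSect(\cC,\cE)\simeq\Sect(\cC,L\cE),$$
compatible with base change.
\end{introthm}

Type II contains all the $\Delta$-opfibrations of \cite{B1}. Type III contains the fibrewise fibrant part of every model opfibration of \cite{B2}. Type I gives a strict model for $\mathbb E_\infty$-algebras in any symmetric monoidal model category with cofibrant unit (Example \ref{algebras}).

The proof attaches cells in the manner of Brown's representability theorem \cite{Br}, and establishes an approximation property of the kind studied in \cite[\S7.6]{Cis}. It works because colimits of presections are computed pointwise, whatever the transition functors are.

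\subsection*{Base change and resolutions}

For $F:\cD\to\cC$ and an arrow $f:c\to c'$ of $\cC$, let $\Fact_F(f)$ be the category of objects $d\in\cD$ equipped with a factorisation $c\to Fd\to c'$ of $f$.

\begin{introthm}[Theorems \ref{criterion} and \ref{resolution}]\label{intro2}
The functor $\bF^*:L\,\DSect(\cC,\cE)\to L\,\DSect(\cD,F^*\cE)$ is fully faithful for every admissible $\cE$ if and only if all the categories $\Fact_F(f)$ are weakly contractible. If $F$ is a resolution, then $\bF^*$ is an equivalence onto the locally constant derived sections for every admissible $\cE$.
\end{introthm}

Thus the theorems of \cite{B1} hold for $\infty$-categories, without speciality and without any compatibility between realisations and transition functors. The criterion is the homotopical form of the description of lax epimorphisms in \cite{AESV}. Given Theorem \ref{intro1}, it follows by standard arguments with Kan extensions.

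One might hope to remove the hypothesis on the fibres as well. This is impossible: in Proposition \ref{counter} both conclusions about resolutions fail for opfibrations whose fibres are finite posets. We do not characterise the fibres for which Theorem \ref{intro1} holds.

\subsection*{Organisation of the paper}

The first section collects what we need about the fibres. The second treats presections and their colimits. The third proves the comparison theorem, and the fourth deals with base change and resolutions.

\section{Generalities on the fibres}

In this section we recall the basic properties of cofibration categories and show that homotopical $\Delta$-categories are examples. We write $\gamma:\cM\to L\cM$ for the $\infty$-categorical localisation at the weak equivalences, formed in a larger universe when necessary. Model categories are complete and cocomplete, and their factorisations need not be functorial.

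\subsection{Cofibration categories}

\begin{opr}
A \emph{cofibration category} is a category $\cM$ with subcategories of weak equivalences and cofibrations, both containing the isomorphisms, such that:
weak equivalences satisfy two-out-of-six;
there is an initial object $\emptyset$ and every $\emptyset\to X$ is a cofibration;
pushouts of cofibrations exist, and cofibrations and trivial cofibrations are stable under pushout;
every map is a cofibration followed by a weak equivalence.
\end{opr}

The following facts are in \cite[Theorem 7.2.7 and Chapter 9]{RB} and, in dual form, in \cite[\S\S7.4--7.5, Theorem 7.6.17, Proposition 7.7.1]{Cis}.

\begin{prop}\label{facts}
Let $\cM$ be a cofibration category and $J$ a finite poset.
\begin{enumerate}
\item A map inverted by $\gamma$ is a weak equivalence. Weak equivalences are stable under pushout along cofibrations.
\item The $\infty$-category $L\cM$ has finite colimits, and $\gamma$ preserves $\emptyset$ and pushouts along cofibrations. Every morphism $\gamma X\to y$ is equivalent, under $\gamma X$, to the image of a cofibration $X\to V$.
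\item Every diagram $J\to\cM$ receives a weak equivalence from a Reedy cofibrant one. A map out of a Reedy cofibrant diagram is a Reedy cofibration followed by a weak equivalence. Reedy cofibrant diagrams have colimits, which $\gamma$ preserves. A Reedy cofibration between them is a pointwise cofibration and induces a cofibration on colimits.
\item The category $\cM^J$ is a cofibration category for the pointwise structure, and $L(\cM^J)\simeq\Fun(J,L\cM)$.
\item For a small set $S$ one has $L(\cM^S)\simeq(L\cM)^S$.
\end{enumerate}
\end{prop}

Suppose that $\cM$ has small coproducts and that they preserve weak equivalences. The adjunction between coproduct and diagonal then descends to localisations. By (5), $\gamma$ preserves coproducts and $L\cM$ is cocomplete. This applies to fibres of type I, by Ken Brown's lemma.

The cofibrant objects of a model category form a cofibration category as in type I. The model category, its cofibrant objects and its fibrant objects all have the same localisation.

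\subsection{Homotopical $\Delta$-categories}

We use the following properties of a homotopical $\Delta$-category $\cM$ \cite[\S1]{B1}.
\begin{itemize}
\item $\cM$ is cocomplete. Weak equivalences satisfy two-out-of-six and are closed under coproducts.
\item There is a functor $\otimes:\SSet\times\cM\to\cM$ preserving colimits and weak equivalences in each variable. The functors $\Delta^n\otimes-$ are comonads, naturally in $[n]$, and $\Delta^0\otimes-=\mathrm{id}$.
\item The realisation $|U|=\int^n\Delta^n\otimes U_n$ of simplicial objects preserves pointwise weak equivalences. For a bisimplicial object, the natural map from the realisation of the diagonal to the iterated realisation is a weak equivalence.
\end{itemize}
Put $T=\Delta^1\otimes-$. The two vertices give comonad maps $e_0,e_1:\mathrm{id}\to T$, which are weak equivalences.

\begin{opr}
A map of $\cM$ is a \emph{cofibration of length $\le r$} if it is a composite of $r$ pushouts of maps of the form $(e_0,e_1):X\sqcup X\to TX\sqcup Y$. A \emph{cofibration} is such a map for some $r$.
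\end{opr}

For fixed $r$ this class is closed under pushouts and coproducts. We do not know that arbitrary coproducts of cofibrations behave well, so we shall keep track of lengths.

\begin{prop}\label{deltacof}
With these cofibrations $\cM$ is a cofibration category. The mapping cylinder factors any map, functorially, as a cofibration of length $\le2$ followed by a weak equivalence.
\end{prop}

\begin{proof}
Let $A\to G$ be a map and $Z=TA\sqcup_AG$, glued along $e_1$. The composite $A\to A\sqcup G\to Z$ has length $\le2$. We show that $Z\to G$ is a weak equivalence.

For a simplicial set $K$ and a simplicial object $U$ put $(K\cdot U)_n=\coprod_{K_n}U_n$. The object $\Delta^1\cdot U$ is the diagonal of a bisimplicial object whose iterated realisation is $|[n]\mapsto TU_n|$. Hence $|\Delta^1\cdot U|\to|U|$ is a weak equivalence. It follows that a map simplicially homotopic to the identity realises to a weak equivalence. By two-out-of-six, so does a simplicial homotopy equivalence. Now $Z$ is the realisation of $(\Delta^1\cdot A)\sqcup_AG$, which deformation retracts onto the constant object $G$. This proves the second assertion.

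Call $A\to B$ \emph{flat} if $B\sqcup_AC\to B\sqcup_AC'$ is a weak equivalence whenever $C\to C'$ is a weak equivalence under $A$. Flat maps are closed under pushout and composition. The object $TX\sqcup_{X\sqcup X}C$ is the realisation of $[n]\mapsto C\sqcup X^{\sqcup n}$. Hence the generating maps are flat, and so are all cofibrations.

Finally let $A\to B$ be a trivial cofibration and $A\to C$ any map. Factor the latter as a cofibration $A\to C'$ followed by a weak equivalence. Flatness of $A\to C'$ shows that $C'\to B\sqcup_AC'$ is a weak equivalence. Flatness of $A\to B$ shows that $B\sqcup_AC'\to B\sqcup_AC$ is one. Hence so is $C\to B\sqcup_AC$. The other axioms are immediate.
\end{proof}

\begin{ntn}
For an admissible opfibration, $\cM(c)$ denotes the fibre $\cE(c)$ in types I and II, and the ambient model category in type III. In all cases $L\cM(c)\simeq L\cE(c)$ is cocomplete, and $\gamma$ preserves coproducts of cofibrant objects.
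\end{ntn}

For a finite poset $Q$, let $\cE^Q$ be the opfibration with fibres $\cE(c)^Q$. It is admissible of the same type as $\cE$; in type III use the model structure with pointwise fibrations. Its localised fibres are $\Fun(Q,L\cE(c))$.

\section{Presections}

We fix an admissible opfibration $\cE\to\cC$ over a small category. Replacing it by an equivalent one, we assume that $c\mapsto\cE(c)$ is a strict functor. This section identifies the $\infty$-categorical derived sections and provides the two strict constructions used later.

\subsection{Strict and localised presections}

Let $\cE^\top\to\cC^\op$ be the transpose fibration. An arrow from $X\in\cE(c')$ to $Y\in\cE(c)$ over $f:c\to c'$ is a map $X\to f_!Y$. Given a small category $I$ and $t:I\to\cC^\op$, a \emph{presection on $I$} is a lift of $t$ to $\cE^\top$. Weak equivalences, cofibrations and cofibrancy of presections are always meant pointwise.

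For a simplicial set $K$ over $N\cC$, let $\bK$ be the opposite of its category of simplices, and let $t(\sigma)$ be the image of the last vertex of $\sigma$. For $K=N\cC$ and $K=N\cD$ we get the simplicial replacements $\bC$ and $\bD$. An arrow $\sigma\to\sigma\theta$, with $\theta:[m]\to[k]$, is called
\begin{itemize}
\item an \emph{anchor} if $\theta$ is the inclusion of an initial segment,
\item \emph{structural} if $\theta(m)=k$,
\item a \emph{degeneracy} if $\theta$ is surjective.
\end{itemize}
Degeneracies are structural, and structural arrows lie over identities.

\begin{opr}[\cite{B1}]
A \emph{derived section} is a presection $X$ on $\bC$ such that $X(\sigma)\to f_!X(\sigma\theta)$ is a weak equivalence for every anchor. They form the category $\DSect(\cC,\cE)$.
\end{opr}

Put $\chi(c)=L\cE(c)$. Let $L\cE\to\cC$ be the cocartesian fibration and $\cX\to\cC^\op$ the cartesian fibration classified by $\chi$. The functor $\gamma:\cE^\top\to\cX$ preserves cartesian arrows. Let $\cP(I)$ be the $\infty$-category of lifts of $t$ to $\cX$. Let $\cP^\der(\bK)\subset\cP(\bK)$ consist of the lifts that send anchors to cartesian arrows. By Proposition \ref{facts}(1) and its analogue for model categories, $X$ is derived if and only if $\gamma X$ is.

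We use two standard facts.
\begin{itemize}
\item[(P1)] $\cP(I)$ has small colimits, computed pointwise \cite[5.1.2.2]{HTT}.
\item[(P2)] For a discrete opfibration $u:I'\to I$, the restriction $u^*:\cP(I)\to\cP(I')$ has a left adjoint, given by $u_!z(i)=\coprod_{ui'=i}z(i')$.
\end{itemize}
For (P2), the fibre of $u$ over $i$ is cofinal in $u/i$, and a colimit in a fibre of a cartesian fibration is a relative colimit. So the formula gives a relative left Kan extension \cite[\S4.3]{HTT}.

By \cite[\S\S4--6]{GHN}, the free cocartesian fibration on $F:\cD\to\cC$ is classified by $c\mapsto F/c$, and dually for cartesian fibrations. Moreover, the $\infty$-category $\Nat(\Phi,\chi)$ of natural transformations is the end of the $\infty$-categories $\Fun(\Phi(c),\chi(c'))$. Limits of fully faithful functors are fully faithful, so the second fact has the following consequence.

\begin{lemma}\label{end}
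Let $\Phi\to\Psi$ be a natural transformation such that all the restrictions $\Fun(\Psi(c),\chi(c'))\to\Fun(\Phi(c),\chi(c'))$ are fully faithful. Then $\Nat(\Psi,\chi)\to\Nat(\Phi,\chi)$ is fully faithful. Its image consists of those $B$ for which every $B_c:\Phi(c)\to\chi(c)$ extends to $\Psi(c)$.\qed
\end{lemma}

The next statement is a variant of a comparison made in \cite{B2}.

\begin{prop}\label{infinity}
For $F:\cD\to\cC$ there are equivalences, natural in $F$,
$$\cP^\der(\bD)\simeq\Nat(F/-,\chi)\simeq\Sect(\cD,F^*L\cE).$$
\end{prop}

\begin{proof}
The second equivalence is the universal property of the free cocartesian fibration. It sends a section $B$ to the functors $B_c(d,f)=f_!B(d)$.

The free cartesian fibration on $t:\bD\to\cC^\op$ has as its fibre over $c$ the simplicial replacement $\Phi(c)$ of $F/c$. Hence $\cP(\bD)\simeq\Nat(\Phi,\chi)$, where $X$ corresponds to $X_c(\sigma,f)=f_!X(\sigma)$. Clearly $X$ is derived if and only if every $X_c$ inverts anchors. The first vertex functor $\Phi(c)\to F/c$ is natural in $c$ and $F$, and it is the $\infty$-categorical localisation at the anchors \cite[Proposition 1.15]{B2}. Now apply Lemma \ref{end}.
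\end{proof}

\subsection{Colimits and replacements}

In type III we need induction over the Reedy category $\bC$. Let $\sigma$ have dimension $k$. Let $\Lat_\sigma X$ be the colimit of $X(\sigma')$ over the non-identity degeneracies $\sigma'\to\sigma$. Let $\Mat_\sigma X$ be the limit of the objects $f_!X(\tau)$ over the proper faces $\tau$ of $\sigma$. Both are formed in $\cM(t\sigma)$. To extend a presection from dimensions $<k$ to $\sigma$ is to factor $\Lat_\sigma X\to\Mat_\sigma X$ through an object of $\cE(t\sigma)$. Call $X$ \emph{Reedy fibrant} if all the maps $X(\sigma)\to\Mat_\sigma X$ are fibrations.

For $k\ge1$, let $f$ be the last arrow of $\sigma$, and let $\sigma^-$ be the face opposite to the last vertex. The limit over the faces of $\sigma^-$ is $f_!X(\sigma^-)$. Add the other proper faces $\tau$ one at a time, in order of dimension. Each of them contains the last vertex of $\sigma$, so adding it is a base change of $X(\tau)\to\Mat_\tau X$, with no transition functor applied. This proves the following statements.
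\begin{itemize}
\item[(M1)] If $X$ is Reedy fibrant in dimensions $<k$, then $\Mat_\sigma X\to f_!X(\sigma^-)$ is a fibration.
\item[(M2)] If the relative matching maps of $X'\to X$ are trivial fibrations in dimensions $<k$, then so is
$$\Mat_\sigma X'\times_{\Mat_\sigma X}X(\sigma)\longrightarrow f_!X'(\sigma^-)\times_{f_!X(\sigma^-)}X(\sigma).$$
\end{itemize}

\begin{lemma}\label{glue}
Let $\pi:I\to\bC$ be a small opfibration and $B$ a presection on $I$. Suppose that the restriction of $B$ to each fibre $I_\sigma$ has a colimit $W(\sigma)$ in $\cM(t\sigma)$. Then there are a presection $Z$ on $\bC$ and a map $B\to\pi^*Z$ with the following properties. In types I and II, $W(\sigma)\to Z(\sigma)$ is an isomorphism. In type III it is a trivial cofibration, and $Z$ is Reedy fibrant.
\end{lemma}

\begin{proof}
Let $\sigma\to\sigma'$ lie over $f$. Each $i\in I_\sigma$ has a cocartesian lift $i\to i'$. In types I and II the maps $B(i)\to f_!B(i')\to f_!W(\sigma')$ form a cocone, and these cocones make $W$ a presection.

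In type III the same rule makes $W$ a functor on degeneracies. Suppose that $Z$ is constructed in dimensions below that of $\sigma$. The maps $B(i)\to f_!B(i')\to f_!Z(\tau)$, for the proper faces $\tau$, define $W(\sigma)\to\Mat_\sigma Z$. Factor the resulting map
$$W(\sigma)\sqcup_{\Lat_\sigma W}\Lat_\sigma Z\longrightarrow\Mat_\sigma Z$$
as a trivial cofibration to $Z(\sigma)$ followed by a fibration. If $\cE(t\sigma)$ consists of the fibrant objects, then $Z(\sigma)$ belongs to it: this is clear in dimension $0$, and follows from (M1) otherwise. On the direct category of degeneracies, $W\to Z$ is a Reedy trivial cofibration, hence a pointwise one.
\end{proof}

We use this lemma to form colimits of diagrams of presections, and also \emph{attachments}. For the latter, let $u:\bK\to\bC$ come from a map $K\to N\cC$. Let $A$ be a cofibrant presection on $\bC$, and let $u^*A\leftarrow B\to Z$ be maps of cofibrant presections on $\bK$. These data form a presection on an opfibration over $\bC$, whose colimit over $\sigma$ is
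\begin{equation}\label{attach}
A(\sigma)\ \sqcup_{\coprod_{u\tau=\sigma}B(\tau)}\ \coprod_{u\tau=\sigma}Z(\tau).
\end{equation}
Suppose that $\coprod B(\tau)\to\coprod Z(\tau)$ is a cofibration for each $\sigma$. Lemma \ref{glue} then gives a cofibration $A\to A'$. By (P1), (P2) and Proposition \ref{facts}, $\gamma A'$ is the pushout of $\gamma A\leftarrow u_!\gamma B\to u_!\gamma Z$.

\begin{lemma}\label{cofrep}
Every derived section is connected to a cofibrant one by a zigzag of weak equivalences.
\end{lemma}

\begin{proof}
Only type III needs proof. By Lemma \ref{glue} with $\pi=\mathrm{id}$, we may assume that the derived section $X$ is Reedy fibrant. By (M1), each $X(\sigma)\to f_!X(\sigma^-)$ is then a trivial fibration.

Construct $X'\to X$ inductively, by factoring $\Lat_\sigma X'\to\Mat_\sigma X'\times_{\Mat_\sigma X}X(\sigma)$ as a cofibration to $X'(\sigma)$ followed by a trivial fibration. In dimension $0$, the map $X'(\sigma)\to X(\sigma)$ is a trivial fibration. In positive dimension, (M2) shows that the composite
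$$X'(\sigma)\to f_!X'(\sigma^-)\times_{f_!X(\sigma^-)}X(\sigma)\to f_!X'(\sigma^-)$$
is a trivial fibration. In both cases $X'(\sigma)$ lies in $\cE(t\sigma)$. Since $f_!$ preserves weak equivalences, induction and two-out-of-three show that $X'(\sigma)\to X(\sigma)$ is a weak equivalence. Finally $X'$ is Reedy cofibrant on degeneracies, hence pointwise cofibrant.
\end{proof}

\section{The comparison theorem}

Fix $y\in\cP^\der(\bC)$. We approximate $y$ by strict presections, first over one simplex, then over a skeleton, and then over all of $\bC$.

\begin{opr}
An \emph{augmented presection} on a category over $\bC$ is a cofibrant presection $A$ together with a morphism from $\gamma A$ to the restriction of $y$. A map of augmented presections includes a homotopy making it a morphism over $y$. We say that $A$ is \emph{good} at an object if the augmentation is an equivalence there. A presection on $\bC$ is \emph{normal} if it sends degeneracies to weak equivalences.
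\end{opr}

A degeneracy commutes with the anchors to the first vertex. Hence derived sections are normal, and $y$ inverts degeneracies. Our main step is the following.

\begin{prop}\label{approx}
Every normal augmented presection on $\bC$ maps to an augmented presection which is good everywhere.
\end{prop}

The next notion serves only to control lengths in type II.

\begin{opr}
A \emph{frame} of a presection $A$ is a functor $R$ defined on the structural arrows, with $R(\sigma)\in\cE(t\sigma)$, together with a natural weak equivalence $R\to A$. A map $A\to Z$ is \emph{attached along $R$} if, on structural arrows, it is a pushout of a cofibration $R\to R'$.
\end{opr}

In this situation $R'$ is a frame of $Z$. Every presection is a frame of itself.

\subsection{One simplex}

Let $\rho=(c_0\to\dots\to c_n)$. Let $P$ be the poset of nonempty subsets of $[n]$, with an arrow $S\to S'$ when $S'\subset S$. It maps to $\bC$ by $S\mapsto\rho|_S$.

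\begin{lemma}\label{simplex}
Every augmented presection $A$ on $P$ admits a cofibration to an augmented presection which is good everywhere. In type II this cofibration can be attached along any given frame $R$, with $R\to R'$ pointwise of length $\le2$.
\end{lemma}

\begin{proof}
Let $U\subset P$ be closed under passing to nonempty subsets, and let $A|_U\to A'$ be a map of augmented presections on $U$. Extend $A'$ to $P$ by the values of $A$ outside $U$. By (P1) and (P2), its image in $\cP(P)$ is the pushout of $\gamma A\leftarrow u_!\gamma A|_U\to u_!\gamma A'$, where $u$ is the inclusion of $U$. So the extension is augmented under $A$. We may therefore modify $A$ on any such $U$.

Put $\square_v=\{S:\max S=v\}$ and $P_v=\square_0\cup\dots\cup\square_v$. The structural arrows are those inside the cubes $\square_v$. Suppose that $A$ is good on $P_{v-1}$. Working on $P_v$, we make it good on $\square_v$ without changing it elsewhere.

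Write $\square_v=J^\triangleright$, with cone point $\{v\}$. For $S\in J$ put $G(S)=f_!A(S\setminus v)\in\cE(c_v)$, where $f$ is the arrow $c_{\max(S\setminus v)}\to c_v$. To extend $A|_{P_{v-1}}$ to $P_v$ is to give a diagram $\square_v\to\cE(c_v)$ and a map from its restriction to $J$ into $G$.

\emph{Step 1: the objects of $J$.} Choose a Reedy cofibrant $B:J\to\cM(c_v)$ with a weak equivalence $B\to A|_J$. Factor $B\to G$ as a Reedy cofibration $B\to B'$ followed by a weak equivalence. Extend $B$ and $B'$ to $\square_v$ by their colimits, and put $A'=A\sqcup_BB'$ on $\square_v$. Then $A\to A'$ is a cofibration and $B'|_J\to A'|_J$ is a weak equivalence. So the induced map $A'|_J\to G$ is a weak equivalence.

In type III, extend $G$ to $\square_v$ by the terminal object. Factor $A'\to G$ as a pointwise trivial cofibration followed by a pointwise fibration, and replace $A'$ by the middle term. This puts its values in $\cE(c_v)$ and does not change $\gamma A'$.

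We claim that the augmentation extends to $A'$. Write $m_U(A)$ for the space of maps from $\gamma A$ to $y$ in $\cP(U)$, and put $P'=P_v\setminus\{\{v\}\}$. The nerve of $P_v$ is the union of the nerves of $P'$ and $\square_v$, which meet in the nerve of $J$. Therefore
\begin{equation}\label{m1}
m_{P_v}(-)\simeq m_{P'}(-)\times_{m_J(-)}m_{\square_v}(-).
\end{equation}
Since $y$ is derived, the arrows $y(S)\to y(S\setminus v)$ are cartesian for $S\in J$. This says that $y|_{P'}$ is a relative right Kan extension from $P_{v-1}$. Hence $m_{P'}(-)\simeq m_{P_{v-1}}(-)$, and in particular
\begin{equation}\label{m2}
m_{P'}(A')\simeq m_{P'}(A).
\end{equation}
On $\square_v$, the diagram $\gamma A'$ is the pushout of $\gamma A\leftarrow\gamma B\to\gamma B'$. Here $\gamma B$ and $\gamma B'$ are left Kan extensions from $J$, where they are equivalent to $\gamma A$ and $\gamma A'$. Hence
\begin{equation}\label{m3}
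m_{\square_v}(A')\simeq m_{\square_v}(A)\times_{m_J(A)}m_J(A').
\end{equation}
Substituting (\ref{m3}) and (\ref{m2}) into (\ref{m1}) shows that $m_{P_v}(A')\to m_{P_v}(A)$ is an equivalence, as claimed. The augmented presection $A'$ is good at each $S\in J$, because the augmentation there is identified with the equivalence $f_!\gamma A(S\setminus v)\to f_!y(S\setminus v)$.

\emph{Step 2: the vertex.} By Proposition \ref{facts}(2), choose a cofibration $A'(\{v\})\to V$ representing $\gamma A'(\{v\})\to y(\{v\})$. In type III take $V$ fibrant. Replace $A'(\{v\})$ by $V$, using the first paragraph with $U=\{\{v\}\}$. The result is good on $P_v$.

\emph{Frames.} In type II, choose $B$ in Step 1 as a replacement of $R|_J$. Then $A'=A\sqcup_RR_1$ with $R_1=R\sqcup_BB'$, and $R_1$ is a frame of $A'$. In Step 2, represent $\gamma R_1(\{v\})\to y(\{v\})$ by a cofibration and push it out to $A'(\{v\})$. The outcome on $\square_v$ is $A\sqcup_RR_2$ for a cofibration $R\to R_2$. Before passing to the next cube, replace $R_2$ by the mapping cylinder $R'$ of $R\to R_2$. The map $A\sqcup_RR'\to A\sqcup_RR_2$ is a weak equivalence, along which we pull back the map to $G$ and the augmentation. Now $R\to R'$ has length $\le2$.
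\end{proof}

\subsection{Skeleta}

The \emph{level} of a simplex of $N\cC$ is the dimension of the nondegenerate simplex of which it is a degeneracy.

\begin{lemma}\label{skeleton}
Let $A$ be a normal augmented presection on $\bC$, and let $N\ge0$. There is a cofibration $A\to Y$ of normal augmented presections such that $Y$ is good in levels $\le N$ and $A\to Y$ is a weak equivalence in levels $>N$. In type II it can be attached along any given frame.
\end{lemma}

\begin{proof}
Suppose that $A$ is good in levels $<n$. It suffices to make it good in level $n$ by a cofibration which is a weak equivalence in all other levels.

For each nondegenerate $n$-simplex $\rho$, let $A_\rho$ be the restriction of $A$ to $P$, and let $A_\rho\to Z_\rho$ be given by Lemma \ref{simplex}. Put $K=\coprod_\rho\Delta^n$. An object of $\bK$ is a pair $(\rho,\tau)$ with $\tau:[m]\to[n]$. Define
$$B(\rho,\tau)=A_\rho(\im\tau),\qquad Z(\rho,\tau)=Z_\rho(\im\tau).$$
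The degeneracies $\rho|_{\im\tau}\to\rho\tau$ are natural in $\tau$. They give a map $B\to u^*A$ and compatible augmentations of $B$ and $Z$. Form the attachment (\ref{attach}); in type II the bound on lengths allows this. We get a cofibration $A\to A'$, and $A'$ is augmented under $A$ because $\gamma A'$ is a pushout. There are three cases.
\begin{itemize}
\item If $\sigma$ has level $<n$, every $\tau$ with $\rho\tau=\sigma$ is non-surjective. Then $A_\rho$ and $Z_\rho$ are both good at $\im\tau$. So $A(\sigma)\to A'(\sigma)$ is a weak equivalence.
\item If $\sigma$ has level $n$, there is exactly one pair with $\rho\tau=\sigma$, and $\tau$ is surjective. By normality $A(\rho)\to A(\sigma)$ is a weak equivalence. Hence so is $Z_\rho([n])\to A'(\sigma)$, and $A'$ is good at $\sigma$.
\item If $\sigma$ has level $>n$, there is no such pair, and $A(\sigma)\to A'(\sigma)$ is a weak equivalence.
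\end{itemize}
Degeneracies preserve levels, so $A'$ is normal.

In type II, attach each $A_\rho\to Z_\rho$ along the restriction of the frame $R$. Since degeneracies are structural, formula (\ref{attach}) applied to the frames defines a cofibration $R\to R'$ with $A'=A\sqcup_RR'$. We use $R'$ as the frame in the next step.
\end{proof}

\subsection{Collars}

In type II the lengths obtained so far grow with $N$. We bound them by attaching all cells at the far end of a collar.

\begin{lemma}\label{collar}
In type II, every presection $A$ on $\bC$ admits a weak equivalence $A\to A^+$ and a frame $R$ of $A^+$ with the following property. If $\sigma$ has dimension $k$ and $R(\sigma)\to V$ is any map, then $A(\sigma)\to A^+(\sigma)\sqcup_{R(\sigma)}V$ is a cofibration of length $\le2k+2$.
\end{lemma}

\begin{proof}
For a finite totally ordered set $b$, let $T^b$ be the composite of copies of $T$ indexed by $b$, with the largest index outermost. We describe maps between these functors by coordinates $(x_i)_{i\in b}$, as for cubes. Since $T$ is a comonad, a monotone map $\varphi:b'\to b$ gives a map $T^b\to T^{b'}$, written $x'_j=x_{\varphi(j)}$. Using $e_0$ and $e_1$ we may also set some of the $x'_j$ equal to $0$ or $1$. Since $e_0$ and $e_1$ are comonad maps, all these maps compose by substitution.

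For $\sigma=(c_0\to\dots\to c_k)$, let $b(\sigma)$ be the set of $i$ such that all the arrows of $\sigma$ between positions $i$ and $k$ are identities. Put $A^+(\sigma)=T^{b(\sigma)}A(\sigma)$. For an arrow $\sigma\to\sigma\theta$, with $\theta:[m]\to[k]$, set
$$x'_j=x_{\theta(j)}\ \text{ if }\theta(j)\in b(\sigma),\qquad x'_j=0\ \text{ otherwise.}$$
If $\theta(m)\in b(\sigma)$, the arrow lies over an identity, and we combine this substitution with $A(\sigma)\to A(\sigma\theta)$. Otherwise all the $x'_j$ are zero, and we take the composite
$$A^+(\sigma)\to A(\sigma)\to f_!A(\sigma\theta)\to f_!A^+(\sigma\theta)$$
of the counit, the structure map of $A$, and $f_!$ applied to the inclusion of the corner $x'=0$.

The substitutions are compatible with composition, because $\theta(j)\in b(\sigma)$ implies $j\in b(\sigma\theta)$. Maps of both kinds preserve corners, and maps of the first kind commute with counits. So a composite involving a map of the second kind is again given by the displayed formula. Thus $A^+$ is a presection, and the corners define a weak equivalence $A\to A^+$.

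Let $R(\sigma)=T^{b(\sigma)\setminus k}A(\sigma)$, included in $A^+(\sigma)=TR(\sigma)$ as the face $x_k=1$. Structural arrows preserve these faces, and the inclusions are split, so $R$ is a frame. The map in the statement is the composite
$$A(\sigma)\to R(\sigma)\to R(\sigma)\sqcup V\to TR(\sigma)\sqcup_{R(\sigma)}V.$$
The first arrow is a composite of at most $k$ maps $e_0$, each of length $\le2$. The other two have length $\le1$.
\end{proof}

\begin{corr}\label{bounded}
In type II, the map $A(\sigma)\to Y(\sigma)$ of Lemma \ref{skeleton} can be chosen of length $\le2\dim\sigma+2$ for all $\sigma$, whatever $A$ and $N$ are.
\end{corr}

\begin{proof}
The presection $A^+$ is normal and inherits the augmentation. Apply Lemma \ref{skeleton} to it, with the frame of Lemma \ref{collar}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{approx}]
We use Lemma \ref{skeleton}, in the form of Corollary \ref{bounded} in type II. For each $n\ge0$, let $A\to Y^n$ be the cofibration it gives for $N=n$. Form the pushout $B^n$ of $Y^n\leftarrow A\to Y^{n+1}$ by Lemma \ref{glue}; it is normal and augmented. Apply Lemma \ref{skeleton} to $B^n$ with $N=n$ to get $B^n\to H^n$. We obtain a diagram under $A$,
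\begin{equation}\label{zigzag}
Y^0\to H^0\leftarrow Y^1\to H^1\leftarrow Y^2\to\cdots.
\end{equation}

At a simplex $\sigma$, the colimit of this diagram, with $A$ included, is computed by two pushouts. First attach all the $Y^n(\sigma)$ to $A(\sigma)$. Then attach all the $H^n(\sigma)$ along $Y^n(\sigma)\sqcup_{A(\sigma)}Y^{n+1}(\sigma)$. Each is a pushout along a coproduct of cofibrations. This coproduct is a cofibration, in type II because the lengths at $\sigma$ are bounded. So the colimit exists and $\gamma$ preserves it. Lemma \ref{glue} gives a presection $Z$ such that $\gamma Z$ is the colimit of the diagram in $\cP(\bC)$. The same two pushouts, formed over $y$, give an augmentation of $Z$ extending those of $A$, $Y^n$ and $H^n$.

The zigzag is weakly contractible, so omitting $A$ does not change the colimit in $\cP(\bC)$. Let $\sigma$ have level $d$. If $n\ge d$, then $Y^n$, $H^n$ and $Y^{n+1}$ are good at $\sigma$, so both maps to $H^n(\sigma)$ are weak equivalences. If $n<d$, then $A(\sigma)\to Y^n(\sigma)$ and $B^n(\sigma)\to H^n(\sigma)$ are weak equivalences, and hence so is $Y^{n+1}(\sigma)\to H^n(\sigma)$. Thus at $\sigma$ all the backward arrows of (\ref{zigzag}) are equivalences, and so are the forward arrows from $Y^d$ on. It follows that $\gamma Y^d(\sigma)\to\gamma Z(\sigma)$ is an equivalence, so $Z$ is good at $\sigma$.
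\end{proof}

\begin{corr}\label{pizero}
\begin{enumerate}
\item Every object of $\cP^\der(\bC)$ is equivalent to $\gamma Z$ for a derived section $Z$.
\item For derived sections $X_0,X_1$, every isomorphism $\xi:\gamma X_0\to\gamma X_1$ in the homotopy category of $\cP^\der(\bC)$ is induced by a zigzag of weak equivalences of derived sections.
\end{enumerate}
\end{corr}

\begin{proof}
For (1), apply Proposition \ref{approx} to the presection given by Lemma \ref{glue} for empty $I$, whose image in $\cP(\bC)$ is initial. The resulting $Z$ is derived because $\gamma Z$ is.

For (2), we may assume by Lemma \ref{cofrep} that $X_0$ and $X_1$ are cofibrant. Take $y=\gamma X_1$. The coproduct of $X_0$ and $X_1$ given by Lemma \ref{glue} is normal, and it is augmented by $(\xi,\mathrm{id})$. Proposition \ref{approx} gives maps $X_0\to Z\leftarrow X_1$ over $y$, with $Z$ good everywhere. They are weak equivalences, and they induce $\xi$.
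\end{proof}

\begin{thm}\label{comparison}
For an admissible opfibration $\cE\to\cC$ and a functor $F:\cD\to\cC$ between small categories, there are equivalences, natural in $F$,
$$L\,\DSect(\cD,F^*\cE)\simeq\cP^\der(\bD)\simeq\Sect(\cD,F^*L\cE).$$
\end{thm}

\begin{proof}
The second equivalence is Proposition \ref{infinity}. The first functor is induced by $\gamma$ and is natural in $F$. Since $F^*\cE$ is admissible, it is enough to prove that it is an equivalence for $F=\mathrm{id}$.

Fix $m\ge0$. Let $\cA$ be the category of weak equivalences in $\Fun([m],\DSect(\cC,\cE))$, and let $\cY$ be the maximal Kan complex in $\Fun([m],\cP^\der(\bC))$. The Rezk nerve of a relative category presents its localisation (\cite{MG}; see also \cite[Theorem 1.1]{AC}). It therefore suffices to show that $N\cA\to\cY$ is a weak homotopy equivalence for each $m$.

Let $\cV=N\cA\times_\cY\cY^{\Delta^1}\times_\cY\{y\}$ be a homotopy fibre. It is nonempty by Corollary \ref{pizero}(1) for $\cE^{[m]}$. For a finite poset $Q$, a map $NQ\to\cV$ is a functor $X:Q\to\cA$ together with an equivalence $\xi$ from $\gamma X$ to the constant diagram $y$. We may view $X$ as a derived section of $\cE^{Q\times[m]}$.

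Given two such pairs $(X_0,\xi_0)$ and $(X_1,\xi_1)$, Corollary \ref{pizero}(2) for $\cE^{Q\times[m]}$ realises $\xi_1^{-1}\xi_0$ by a zigzag of weak equivalences. By two-out-of-three, this zigzag lies in $\Fun(Q,\cA)$. So the two pairs lie in the same component of $\cV^{NQ}$, and every map $NQ\to\cV$ is null-homotopic. Every map from a sphere to $|\cV|$ is represented by a simplicial map on an iterated barycentric subdivision of the boundary of a simplex. Such a subdivision is the nerve of a finite poset. Hence $\cV$ is weakly contractible.
\end{proof}

Let $\Sigma$ be a set of arrows of the base. Call a derived section $B$ \emph{$\Sigma$-locally constant} if $B(s)\to B(c')$ is a weak equivalence for every $s:c\to c'$ in $\Sigma$. The section of $L\cE$ corresponding to $B$ acts on $s$ by the span $s_!B(c)\leftarrow B(s)\to B(c')$. So the $\Sigma$-locally constant derived sections correspond to the sections which send $\Sigma$ to cocartesian arrows.

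\begin{exm}\label{algebras}
Let $\cM$ be a symmetric monoidal model category with cofibrant unit, and $\cM_c$ its category of cofibrant objects. The opfibration $\cM_c^\otimes\to\Fin_*$ is of type I, and its fibrewise localisation is the underlying symmetric monoidal $\infty$-category of $\cM$ \cite[\S4.1.7]{HA}. Hence the derived sections which are locally constant along the inert maps present the $\infty$-category of $\mathbb E_\infty$-algebras in $L\cM$. No assumption of cofibrant generation or of flatness is needed.
\end{exm}

\section{Base change and the case of a resolution}

We now determine the functors $F$ for which $\bF^*$ is always fully faithful, and then treat resolutions. We write $\cS$ for the $\infty$-category of spaces, and identify a derived section with the corresponding section of the localised opfibration.

\subsection{Fullness and faithfulness}

\begin{thm}\label{criterion}
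For a functor $F:\cD\to\cC$ between small categories, the following are equivalent.
\begin{enumerate}
\item The category $\Fact_F(f)$ is weakly contractible for every arrow $f$ of $\cC$.
\item For every admissible $\cE\to\cC$, the functor $\bF^*:L\,\DSect(\cC,\cE)\to L\,\DSect(\cD,F^*\cE)$ is fully faithful.
\item For the constant opfibration $\SSet\times\cC\to\cC$, the functor $\bF^*$ is fully faithful on homotopy categories.
\end{enumerate}
When they hold, $B$ lies in the essential image if and only if, for every $d\in\cD$ and every $g:Fd\to c$, the canonical map
\begin{equation}\label{image}
g_!B(d)\longrightarrow\colim_{(d',f)\in F/Fd}(gf)_!B(d')
\end{equation}
is an equivalence in $L\cE(c)$.
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{comparison} and Proposition \ref{infinity}, $\bF^*$ is the functor $\Nat(\cC/-,\chi)\to\Nat(F/-,\chi)$ given by restriction along the functors $F_c:F/c\to\cC/c$. Since $\chi(c')$ is cocomplete, restriction of $\chi(c')$-valued diagrams along $F_c$ has a left adjoint. Its counit at an object $c_1\to c$ is the map on colimits induced by $F/c_1\to\cC/c_1$. The comma category of this functor under $f\in\cC/c_1$ is $\Fact_F(f)$. So the functor is cofinal \cite[4.1.3.1]{HTT}, and the counit is an equivalence.

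Lemma \ref{end} now gives (2). It also shows that $B$ lies in the image exactly when the unit of the adjunction is an equivalence on each $B_c$. The value of this unit at $(d,g)$ is (\ref{image}).

Clearly (2) implies (3). Assume (3). By Theorem \ref{comparison}, the restriction $\Fun(\cC,\cS)\to\Fun(\cD,\cS)$ is fully faithful on homotopy categories. So the counit of its adjunction with left Kan extension is an equivalence. On the functor $\cC(c,-)$, evaluated at $c'$, this counit is
$$\colim_{(d,\,Fd\to c')}\cC(c,Fd)\simeq\coprod_{f:c\to c'}N\Fact_F(f)\longrightarrow\cC(c,c').$$
This gives (1).
\end{proof}

The constant opfibration in (3) is a homotopical $\Delta$-opfibration. Condition (1) is therefore also necessary in the setting of \cite{B1}.

\subsection{The essential image for a resolution}

Let $F$ be a resolution. In \cite{B1}, a derived section on $\cD$ is called \emph{locally constant} if it sends all the arrows in the simplicial replacement of each fibre $\cD(c)$ to weak equivalences. On that simplicial replacement, it factors up to equivalence through the first vertex functor to $\cD(c)$. So the condition says that the corresponding section of $F^*L\cE$ inverts the arrows of each $\cD(c)$.

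\begin{thm}\label{resolution}
Let $F:\cD\to\cC$ be a resolution and $\cE\to\cC$ an admissible opfibration. Then $\bF^*$ is an equivalence from $L\,\DSect(\cC,\cE)$ onto the full subcategory of $L\,\DSect(\cD,F^*\cE)$ spanned by the locally constant derived sections. In particular,
$$\Ho\DSect(\cC,\cE)\simeq\Ho\DSect(\cD,F^*\cE)_{lc}$$
for every homotopical $\Delta$-opfibration, whether or not it is $F$-special.
\end{thm}

\begin{proof}
Let $f:c\to c'$. The factorisations $c\to Fd\to c'$ whose second arrow is an identity form a full subcategory of $\Fact_F(f)$ isomorphic to $\cD(c')$. It is reflective, the reflection being given by cocartesian lifts of $Fd\to c'$. So $\Fact_F(f)$ is weakly contractible, and Theorem \ref{criterion} applies.

Pull-backs are locally constant. Conversely, let $B$ be locally constant. The inclusion $\cD(Fd)\to F/Fd$ has a left adjoint, so it is cofinal. Thus the colimit in (\ref{image}) can be computed over $\cD(Fd)$. This category is weakly contractible, and the diagram on it consists of equivalences. Hence (\ref{image}) is an equivalence.

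For the last assertion, the locally constant derived sections are closed under zigzags of weak equivalences. So the spaces $N\cA$ in the proof of Theorem \ref{comparison} restrict to unions of components. It follows that the localisation of the category of locally constant derived sections is the corresponding full subcategory of $L\,\DSect(\cD,F^*\cE)$.
\end{proof}

\subsection{A hypothesis on the fibres is necessary}

\begin{prop}\label{counter}
There is a resolution $F:\cD\to\cC$ between finite categories, together with two homotopical opfibrations over $\cC$ whose fibres are finite posets with contractible localisations, with the following properties. For the first, $\bF^*$ is not full on homotopy categories. For the second, its essential image misses a locally constant derived section.
\end{prop}

\begin{proof}
Let $\cC$ consist of two parallel arrows $a,b:0\to1$. Let $\cD$ be the opfibration with $\cD(0)$ a point and $\cD(1)=(d_0\leftarrow e\to d_1)$, where $a$ and $b$ pick out $d_0$ and $d_1$. This is a resolution.

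Let $M$ be a poset with two chosen elements $x,x'$, and declare all its arrows weak equivalences. Let $\cE(0)$ be a point and $\cE(1)=M$, where $a_!$ and $b_!$ pick out $x$ and $x'$. All presections are derived and locally constant, and all maps between them are weak equivalences. A presection with values in a poset sends degeneracies to identities, since degeneracies have retractions. So $\DSect(\cC,\cE)$ and $\DSect(\cD,F^*\cE)$ are the posets of diagrams in $M$ of the respective forms
$$x\ge p\le q\ge r\le x',\qquad x\ge p\le q_0\ge v_0\le q\ge v_1\le q_1\ge r\le x'.$$
The functor $\bF^*$ sets $q_0=v_0=v_1=q_1=q$.

For the second opfibration, let $M$ be the nine-element zigzag displayed on the right. There is a tautological derived section over $\cD$. There is none over $\cC$, since $x$ and $x'$ are eight steps apart.

For the first, let $M_0=\{p_1,p_2<x,x'\}$, whose nerve is a circle. Let $M$ be obtained from $M_0\times[1]$ by adding an element $\bot$ below all of $M_0\times\{1\}$. Its nerve is contractible. Write $m$ for $(m,0)$ and $m^+$ for $(m,1)$.

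A derived section over $\cC$ cannot take the value $\bot$. So it projects to a path from $x$ to $x'$ in $M_0$, whose homotopy class is unchanged by maps of derived sections. The sections $A_i$ with $p=q=r=p_i$, for $i=1,2$, give the two different arcs. Hence there is no morphism between them in the homotopy category. Over $\cD$, however,
$$\bF^*A_i\le(x,x^+,p_i^+,p_i^+,p_i^+,x'^+,x')\ge(x,x^+,\bot,\bot,\bot,x'^+,x'),$$
where we list the values $(p,q_0,v_0,q,v_1,q_1,r)$. So $\bF^*A_1$ and $\bF^*A_2$ are isomorphic in the homotopy category, and $\bF^*$ is not full.
\end{proof}

In both examples $\Sect(\cC,L\cE)$ is contractible, while $\DSect(\cC,\cE)$ is disconnected or empty. So Theorem \ref{comparison} also fails for general homotopical opfibrations.

\begin{thebibliography}{99}
\bibitem{AESV} J. Ad\'amek, R. El Bashir, M. Sobral, J. Velebil, \emph{On functors which are lax epimorphisms}, Theory Appl. Categ. 8 (2001).
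\bibitem{AC} K. Arakawa, B. Cnossen, \emph{A short proof of the universality of the relative Rezk nerve}, arXiv:2505.14123.
\bibitem{B1} E. Balzin, \emph{Derived sections of Grothendieck fibrations and the problems of homotopical algebra}, arXiv:1410.3387.
\bibitem{B2} E. Balzin, \emph{The formalism of Segal sections}, arXiv:1811.09601.
\bibitem{B3} E. Balzin, \emph{Reedy model structures in families}, arXiv:1803.00681.
\bibitem{Br} E. H. Brown, \emph{Cohomology theories}, Ann. of Math. 75 (1962).
\bibitem{Cis} D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.
\bibitem{GHN} D. Gepner, R. Haugseng, T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, arXiv:1501.02161.
\bibitem{Har} Y. Harpaz, \emph{Lax limits of model categories}, arXiv:1902.04867.
\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
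\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, arXiv:1510.03150.
\bibitem{RB} A. R\u{a}dulescu-Banu, \emph{Cofibrations in homotopy theory}, arXiv:math/0610009.
\end{thebibliography}

\end{document}
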